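\documentclass[aps,prx,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\chimax}{\chi_\text{max}}

\begin{document}

\title{Optimal Bond Dimensions for Matrix-Product State Simulations of Surface-Code Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The best reported exact matrix product state (MPS) simulations of distance-$d$ rotated surface code circuits use bond dimensions that grow as $2^d$. We reduce this to $2^{d/2}$ and prove that no qubit ordering achieves a smaller exponent. (a) For a memory simulated one gate at a time, the optimal bond dimension is exactly $2^{(d+1)/2}$, which is 64 instead of 1024 at $d=11$. (b) For general logical circuits, including Bell-state preparation, magic state distillation and deep random circuits, encoding multiplies the optimal logical bond dimension by a factor between $2^{(d-3)/2}$ and $2^{(d+1)/2}$. Here each transversal gate is applied as one matrix product operator of dimension two. (c) Applying transversal CNOTs one physical gate at a time forces bond dimension $2^{d-1}$ once three blocks interact pairwise. (d) The bounds in (b) also hold when arbitrary single-qubit channels act on the data before every round. Such a round can be sampled exactly in $O(d^2 2^d)$ operations, compared with $O(d^3 4^d)$ for exact contraction of the density-operator network. All results are analytical.
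\end{abstract}

\maketitle

\section{Introduction}

Classical simulation is the main tool for testing a quantum error correction (QEC) protocol before it is built. Stabilizer simulators~\cite{stim} handle Clifford circuits with Pauli noise, and near-Clifford methods~\cite{clifft,tuloup,camps} extend them to circuits with a limited amount of magic. Non-Pauli noise on every qubit is harder. Polynomial-time exact algorithms exist for particular coherent errors~\cite{bravyi2018,crosstalk}, and truncated hybrid methods treat broader models~\cite{harper,compiled}. For arbitrary single-qubit channels, the exact algorithm of Darmawan and Poulin samples one round of the distance-$d$ surface code in time $O(d^3 4^d)$~\cite{darmawan}.

Matrix product states (MPS) accept any gate type, and their cost is set by the bond dimension $\chi$. They have been used for leakage in thin surface codes~\cite{manabe} and for encoded circuits made of transversal diagonal gates and permutations~\cite{deger}. Pi\~neiro Orioli \emph{et al.}~\cite{source} recently optimized qubit and gate orderings for four families of rotated surface code circuits. They found maximal bond dimensions $\chimax=2^{d-1}$ for a memory and $2^d$ for a Bell circuit, and the same asymptotic exponent for magic state distillation (MSD) and random circuits.

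Those values come from searching a small family of orderings, so they leave the optimum open. Planar code states are known to require a bond dimension exponential in $d$~\cite{bravyi2007}. A recent bound for all stabilizer codes and all orderings~\cite{shao} gives $2^{(d-1)/6}$ for the surface code, far below the values achieved.

In this work we close the gap: the optimal scaling is $2^{d/2}$. Table~\ref{tab:results} lists the resulting bond dimensions. For the memory we determine the optimum exactly. For general logical circuits we determine it within a factor of four, and we show that the scaling $2^d$ is unavoidable if transversal CNOTs between all pairs of blocks are split into physical gates. We then treat non-Pauli noise, which Ref.~\cite{source} left for future work.

Several ingredients are known. The standard QEC round can be executed one check at a time~\cite{wang}. This has been used to save ancillas in statevector simulations~\cite{katsuda} and to shrink sparse representations~\cite{tuloup}. Our dimension count is the one behind code trellises~\cite{ollivier}, and our sampler builds on the sequential view of syndrome sampling that Bao and Anand used for unitary errors~\cite{bao}. Our contributions are the bounds on whole circuits, their optimality, and the cost bound for arbitrary single-qubit channels.

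With Pauli noise and few logical qubits, near-Clifford simulators are polynomial in $d$ and remain preferable. In that regime our results settle the cost of the plain MPS approach. The noise of Sec.~\ref{sec:noise} lies outside that regime.

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|c|l|}
\hline
circuit & Ref.~\cite{source} & gate-by-gate rounds & fused rounds & example (same order)\\
\hline
memory & $2^{d-1}$ & $2^{(d+1)/2}$ & $2^{(d-1)/2}$ & $d=11$: 1024, 64, 32\\
Bell & $2^{d}$ & $2^{(d+1)/2}$ & $2^{(d+1)/2}$ & $d=9$: 512, 32, 32\\
15-to-1 MSD & $2^{4+\min[(3d-5)/2,\,d]}$ & $2^{(d+9)/2}$ & $2^{(d+7)/2}$ & $d=5$: 512, 128, 64\\
random & $2^{\lfloor N_L/2\rfloor+d+1}$ & $2^{\lfloor N_L/2\rfloor+(d+3)/2}$ & $2^{\lfloor N_L/2\rfloor+(d+1)/2}$ & $d=5$, $N_L=7$: 512, 128, 64\\
\hline
\end{tabular}
\caption{Bond dimensions found in Ref.~\cite{source} and upper bounds proved here. Both memory bounds are optimal. In the last three rows our logical Clifford gates are fused (Sec.~\ref{sec:model}). The MSD row uses the logical bond dimension 8 reported in Ref.~\cite{source}. The random circuit has $N_L$ logical data qubits.}
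\label{tab:results}
\end{table*}

\section{Matrix-Product States for the Surface Code\label{sec:mps}}

An MPS places the qubits on a chain. Its minimal bond dimension at a cut of the chain is the Schmidt rank across that cut, which we call the rank. An operator that is a product across the cut cannot increase the rank, and a sum of two such operators at most doubles it. If the reduced state of one side is supported in a subspace, the rank is at most the dimension of that subspace.

Let $d\ge3$ be odd. A code block has $n=d^2$ data qubits $(x,y)$, with column $x$ and row $y$ in $\{1,\dots,d\}$. The face $[a,b]$ consists of the qubits in $\{a,a+1\}\times\{b,b+1\}$. The following faces carry the $n-1$ independent checks:
\begin{itemize}
\item all faces with $1\le a,b\le d-1$ (the bulk);
\item those with $a\in\{0,d\}$, $1\le b\le d-1$ and $a+b$ even;
\item those with $b\in\{0,d\}$, $1\le a\le d-1$ and $a+b$ odd.
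\end{itemize}
A check has type $X$ if $a+b$ is even and type $Z$ otherwise. We call $b$ its \emph{layer}. The logical $X_L$ can be supported on any row, and $Z_L$ on any column. A rotation by $90^\circ$ preserves the set of checks and exchanges their types.

The \emph{snake} ordering lists the columns from left to right, with $y$ decreasing in odd columns and increasing in even ones. We use five facts.

\begin{enumerate}
\item \textbf{Prefix spaces.} Let $\cL_k$ be the subspace of the first $k$ snake qubits on which all checks contained in those qubits take prescribed values. Define $\cR_k$ in the same way for the last $n-k$ qubits. Then
\begin{equation}
\dim\cL_k,\ \dim\cR_k\le 2^{(d+1)/2}.
\label{eq:spaces}
\end{equation}
Indeed, $\log_2\dim\cL_k$ is $k$ minus the number of completed checks. In column 1, each qubit with even $y$ completes $[0,y]$. In each later column, the first qubit completes a top or bottom check and every other qubit completes a bulk check. So only $(d+1)/2$ qubits complete no check. A rotation by $180^\circ$ reverses the snake and gives the bound for $\cR_k$.

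\item \textbf{Open $X$ checks.} At most $(d-1)/2$ checks of type $X$ cross any cut of the snake, as observed in Ref.~\cite{source}. To verify this, let the cut follow a qubit of column $x$. A crossing check must touch that column. The $d-1$ checks of type $X$ touching it form pairs: each qubit $(x,2m)$ is the last qubit of one and the first qubit of another. At most one member of a pair crosses the cut.

\item \textbf{Bell pairs from checks.} Suppose a state is a joint eigenvector of commuting Pauli operators, and their restrictions to one side of a cut have a commutation matrix of rank $2\lambda$ over $\mathbb F_2$. Then Clifford unitaries on the two sides split off $\lambda$ Bell pairs~\cite{fattal}. The reason is that symplectic elimination gives $\lambda$ pairs of products whose restrictions to each side obey the relations of $X_i,Z_i$ on $\lambda$ qubits. The unitaries depend only on the operators, so the state need not be a stabilizer state.

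For the checks restricted to a set $S$ of data qubits, the commutation matrix is the adjacency matrix of a graph $W(S)$. Two checks are joined when they share two qubits, exactly one of which is in $S$. We write its rank as $2\lambda(S)$.

\item \textbf{Splitting sets.} A \emph{line} is a row or a column. It is \emph{mixed} if it meets both $S$ and its complement. We call $S$ \emph{splitting} if all rows are mixed or all columns are mixed. Then
\begin{equation}
\lambda(S)\ge (d-1)/2 .
\label{eq:split}
\end{equation}
By symmetry assume that the rows are mixed. Row $2m$ gives an edge $e_m$ of $W(S)$ between layers $2m-1$ and $2m$, for $1\le m\le(d-1)/2$. Consider the subgraph induced by their endpoints. It has one vertex in each of the layers $1,\dots,d-1$, so its top vertex is a leaf. Deleting a leaf and its neighbor lowers the rank of an adjacency matrix by exactly two. Repeating this shows that the subgraph has rank $d-1$.

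\item \textbf{Completing a line.} If $S$ contains no line and $S'=S\cup\{q\}$ contains one, then $S$ or $S'$ is splitting. This is the usual argument for the width of a grid. Say $S'$ contains the column of $q$. If $S'$ does not contain the row of $q$, all rows are mixed for $S'$. If it does, all rows are mixed for $S$.
\end{enumerate}

By Facts 3--5, every ordering has a cut at which every code state contains $(d-1)/2$ Bell pairs. All Schmidt weights there are at most $2^{-(d-1)/2}$. An MPS whose squared overlap with a code state is $f$ therefore has
\begin{equation}
\chimax\ge f\,2^{(d-1)/2}\quad\text{(any ordering)}.
\label{eq:static}
\end{equation}

\section{Simulation model\label{sec:model}}

As in Ref.~\cite{source}, the MPS holds the state of the physical qubits in a fixed ordering. It is updated by matrix product operators (MPOs) of bond dimension $D\le2$ and compressed without error after each update. We write $\chimax$ for the largest rank reached.

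A check $g=\prod_q g_q$ is measured by preparing an ancilla in $\ket+$, applying controlled-$g_q$ for each qubit $q$ of the check, and measuring the ancilla in the $X$ basis. Up to Hadamards on the ancilla, this is the usual CNOT circuit. A round measures every check once. Checks whose values are fixed by the initial state may be omitted from the first round.

An operation is simulated \emph{gate by gate} if each physical gate is one update. We say it is \emph{fused} if it is applied as a single MPO with $D\le2$. A fused check is the projector $(1\pm g)/2$, and fused logical gates are constructed in Sec.~\ref{sec:bell}. Both modes give the exact physical state at the end of the operation.

Stochastic Pauli faults may occur anywhere and are drawn by the simulator. They can be commuted to the end of a Clifford subcircuit, where they become a known Pauli operator and known flips of the recorded outcomes. In particular, the checks of a faulty round may be measured in any order.

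\section{Memory circuit\label{sec:memory}}

The memory starts in $\ket0^{\otimes n}$, measures the $X$ checks to encode $\ket{0_L}$, runs further rounds, and reads out the data. We optimize over all qubit orderings, including ancilla positions and reuse, and over all gate sequences with two properties:
\begin{enumerate}
\item[(i)] When two check measurements of opposite type overlap, the same one acts first on both shared qubits.
\item[(ii)] Every check is measured at least once between the end of the encoding and the start of the readout.
\end{enumerate}
Property (i) is the usual condition for interleaving checks correctly. Property (ii) says that the simulation holds the encoded state for at least one round. The schedules of Ref.~\cite{source} have both properties. The optimum is
\begin{equation}
\chimax=2^{(d+1)/2}\quad\text{(memory, gate by gate)}.
\label{eq:memory}
\end{equation}

\paragraph{Upper bound.}
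We use the snake and measure one check at a time. Between two checks, the data state is a Pauli operator times $\prod_g(1\pm g)\ket0^{\otimes n}$, where $g$ runs over the $X$ checks measured so far. By Fact 2 its rank is at most $2^{(d-1)/2}$. With fused checks this is the whole cost, and it is optimal by Eq.~(\ref{eq:static}).

During a check, the state is a Pauli operator times
\begin{equation}
\ket0\ket\phi+\ket1 P\ket\phi ,
\label{eq:active}
\end{equation}
where $\ket\phi$ is the preceding data state and $P$ is a partial product of the $g_q$. This at most doubles the rank, wherever the ancilla is placed.

For the standard four-layer rounds~\cite{tomita}, this order does not even require moving a fault~\cite{wang,katsuda}. Up to a reflection, each check $[a,b]$ starts at its corner $(a,b)$ and ends at $(a+1,b+1)$. Qubit $(x,y)$ thus meets $[x,y]$ first and $[x-1,y-1]$ last. In between it meets $[x-1,y]$ and $[x,y-1]$, in an order fixed by their common type. We process the checks by decreasing $a+b$, and each diagonal in the direction required by its type. Every qubit then sees its gates in the original order. The mid-round state responsible for the value $2^{d-1}$ in Ref.~\cite{source} is never formed.

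\paragraph{Lower bound.}
Pauli faults do not change ranks, so we omit them. Consider any moment in the period specified by (ii). Move the gates of all finished measurements to the front, one measurement after another. Each exchange of anticommuting $g_q$ and $h_q$ produces a controlled-$Z$ between two ancillas, and by (i) these cancel in pairs. The state therefore consists of the unfinished gates acting on fresh ancillas and on a joint eigenstate $\ket\phi$ of all checks. Projecting an unfinished ancilla onto $\ket0$ deletes its gates and cannot increase any rank.

By Fact 5, some cut divides the data into parts $A$ and $B$ with $A$ splitting. If $\lambda(A)\ge(d+1)/2$, we project all unfinished ancillas and apply Fact 3. Otherwise $\lambda(A)=(d-1)/2$. Appendix~\ref{app:wall} then provides a check $g$ meeting both parts, and two products of checks $h_A$ and $h_B$ with the following properties. They are supported in $A$ and $B$ respectively, their type is opposite to that of $g$, and together they cover the qubits of $g$.

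Take a measurement of $g$ in the period (ii). By symmetry, let its ancilla lie on the side of $A$. Stop just after its first gate on a qubit $q\in B$, and project the other unfinished ancillas. The result is Eq.~(\ref{eq:active}) with $P=P_A\,g_q$, where $P_A$ acts in $A$. On the side of $A$, the ancilla makes the supports of the two terms orthogonal. On the other side they lie in opposite eigenspaces of $h_B$. Their ranks therefore add, and each is at least $2^{(d-1)/2}$. This proves Eq.~(\ref{eq:memory}).

\section{Bell state circuit\label{sec:bell}}

The Bell circuit of Ref.~\cite{source} prepares $\ket{+_L0_L}$, runs a round, and applies two transversal CNOTs. With fused logical CNOTs and gate-by-gate rounds we obtain
\begin{equation}
\chimax=2^{(d+1)/2}\quad\text{(Bell)}.
\label{eq:bell}
\end{equation}

\paragraph{Fused logical gates.}
Let $V$ be the encoding isometry. When all checks of $N$ blocks have definite values, the state has the form
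\begin{equation}
\ket\Psi=F\,V^{\otimes N}\ket\psi .
\label{eq:frame}
\end{equation}
Here $\ket\psi$ is a logical state and $F$ is a Pauli operator with the current syndrome. The simulator knows this syndrome from the outcomes and the faults it has drawn. Let the physical Clifford circuit $U$ implement a logical gate $G$. Then
\begin{equation}
U\ket\Psi=(UFU^\dagger)\,\overline G\,F^\dagger\ket\Psi ,
\label{eq:fused}
\end{equation}
where $\overline G$ is $G$ written in logical Pauli operators. This holds because $U$ and $\overline G$ agree on the code space. Up to phases,
\begin{align}
\overline{\text{CNOT}}&=\tfrac12(1+X_L^t)+\tfrac12 Z_L^c(1-X_L^t)\nonumber\\
&=\tfrac12(1+Z_L^c)+\tfrac12(1-Z_L^c)X_L^t,\label{eq:mpo}\\
\overline H&=(X_L+Z_L)/\sqrt2,\qquad \overline S=(1-iZ_L)/\sqrt2,\nonumber
\end{align}
where $c$ and $t$ label the control and target blocks.

Give each block a contiguous part of the chain. A cut then divides at most one block, so one of the two forms of the CNOT is a sum of two products across it. The outer factors in Eq.~(\ref{eq:fused}) are Pauli operators. Hence the whole transversal CNOT is applied by one MPO with $D\le2$, however far apart the blocks are. The same holds for $S$, and for the Hadamard together with its code rotation.

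We now order the $\ket{+_L}$ block by the rotated snake, followed by the $\ket{0_L}$ block in the snake. Before the first CNOT the blocks are independent memories. After either CNOT, Eq.~(\ref{eq:spaces}) bounds the cuts in the first block from the left and those in the second block from the right. This gives Eq.~(\ref{eq:bell}). It is optimal in the sense of Sec.~\ref{sec:memory}, because the circuit contains a memory round.

\paragraph{Preparation without fusing.}
The circuit up to the Bell state, with any number of preceding rounds, can be simulated entirely gate by gate with
\begin{equation}
\chimax\le2^{(d+3)/2}\quad\text{(Bell preparation)}.
\label{eq:bellprep}
\end{equation}
Number both blocks by the same snake. Place $c$ in increasing order and then $t$ in decreasing order. Put each ancilla next to the highest-numbered qubit of its check, on the side facing away from the other block.

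First measure the $X$ checks of $c$ and the $Z$ checks of $t$, whose gates act trivially on $\ket+^{\otimes n}\ket0^{\otimes n}$. The remaining measurements commute with every transversal CNOT gate. For $k=1,\dots,n$, apply the CNOT on pair $k$ and then perform, one at a time, the remaining measurements of checks ending at $k$.

After step $k$, all checks within the first $k$ qubits of either block are definite. For an $X$ check $g$ of $c$, this is because $g^cg^t=1$ and $g^t$ has been measured; the $Z$ checks of $t$ are analogous. The later qubits are still in their initial product state.

During step $k$, consider a cut in or just after block $c$ with $j$ data qubits on its left. If $j<k$, the rank is at most $\dim\cL_j$ between measurements and at most twice that during one. If $j\ge k$, it is at most $2\dim\cL_{k-1}$ just after the CNOT, and no later gate of this step crosses the cut. Cuts in $t$ are symmetric. Equation~(\ref{eq:spaces}) now gives Eq.~(\ref{eq:bellprep}).

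\section{Distillation and deep non-Clifford circuits\label{sec:general}}

We now allow any adaptive sequence of the following operations:
\begin{itemize}
\item initialization of a block in any product state, followed by a round (this includes magic state injection);
\item a round on one block;
\item a logical CNOT, $H$ or $S$ implemented by a physical Clifford unitary;
\item single-qubit readout of all data qubits of a block.
\end{itemize}
A block is \emph{live} between initialization and readout. Between operations, the live blocks are in a state of the form (\ref{eq:frame}).

Fix an order of the blocks and let $r_0=1,r_1,\dots,r_N=1$ be the bond dimensions of $\ket\psi$. Let $\chi_L$ be the largest $r_m$ reached in the run, and let $\chi_L^*$ be its minimum over block orders. Let $\chimax^*$ be the smallest $\chimax$ of any simulation that holds the physical state after each operation, in any fixed ordering of the physical qubits. Our general result is
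\begin{equation}
2^{(d-3)/2}\,\chi_L^*\ \le\ \chimax^*\ \le\ 2^{(d+1)/2}\,\chi_L^* .
\label{eq:main}
\end{equation}

\subsection{Upper bound}

We use contiguous blocks, each in snake order, and fuse all checks and logical gates. We prove the slightly stronger bound
\begin{equation}
\chimax\le2^{(d+1)/2}\,\hat\chi_L ,
\label{eq:upper}
\end{equation}
where $\hat\chi_L\le\chi_L$ is the largest value of $\min(r_{m-1},r_m)$ in the run.

Consider first a state between operations. A cut between blocks has rank $r_m\le2\min(r_{m-1},r_m)$. For a cut after $j$ qubits of block $m$, the left reduced state is supported in $\mathcal K\otimes\cL_j$, where $\mathcal K$ is the $r_{m-1}$-dimensional support of the earlier blocks. The same argument applies from the right. By Eq.~(\ref{eq:spaces}), the rank is at most $2^{(d+1)/2}\min(r_{m-1},r_m)$.

A fused gate passes directly from one such state to the next, and readout cannot increase ranks. It remains to control a round on block $m$, including one whose input is not a code state. Such a round cannot increase the rank at cuts outside the block.

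Suppose $r_{m-1}\le r_m$, and measure the checks in the order of their last qubit. While the checks ending at $k$ are being measured, there are two kinds of cut in the block:
\begin{itemize}
\item For $j<k$, all checks within the first $j$ qubits have been measured. The left support lies in $\mathcal K\otimes\cL_j$.
\item For $j\ge k$, every operation of the round so far acts to the left of the cut. The rank is at most its value at the start of the round.
\end{itemize}
If $r_{m-1}>r_m$, we sweep from the other end. A newly initialized block starts in a product state, so its cuts start with rank $r_{m-1}=r_m$. This proves Eq.~(\ref{eq:upper}). By Eq.~(\ref{eq:active}), running the rounds gate by gate costs at most a further factor of two.

For the reordered 15-to-1 circuit, Ref.~\cite{source} reports the logical bond dimension $\chi_L=8$. With this value,
\begin{equation}
\chimax\le2^{(d+7)/2}\quad\text{(15-to-1 MSD)}.
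\end{equation}
The bond dimension 512 used there for $d=5$ thus suffices for $d=11$.

For any circuit with at most $N$ live blocks, $r_{m-1}\le2^{m-1}$ and $r_m\le2^{N-m}$ imply $\hat\chi_L\le2^{\lfloor(N-1)/2\rfloor}$. A random circuit on $N_L$ logical qubits, with one teleportation ancilla live at a time, therefore obeys
\begin{equation}
\chimax\le2^{\lfloor N_L/2\rfloor+(d+1)/2}\quad\text{(random)}
\end{equation}
at any depth and any $T$ count.

\subsection{Lower bound\label{sec:lower}}

Take any ordering of the physical qubits, possibly interleaving the blocks. Order the blocks by the chain position at which one of their lines is first completed. Fix a state of the run and a live block $m$. By Fact 5 there is a cut that splits block $m$, such that every earlier block has a line on the left and no later block does. We show that its rank is at least $2^{(d-3)/2}r_m$.

We drop $F$ and replace the live blocks, one at a time, by bare logical qubits. Blocks up to $m$ go on the left and the others on the right.

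Suppose a block is not split. It then has an unmixed row and an unmixed column. These intersect, so they lie on the same side. For an earlier block this is the left side, because they meet the line that lies there. For a later block it is the right side. Both $X_L$ and $Z_L$ are supported on that side, so a unitary there turns the block into a bare qubit and a fixed state. Removing the fixed state cannot increase the rank.

Suppose a block is split. By Facts 3 and 4, local unitaries turn $V$ into $(d-1)/2$ Bell pairs times an isometry $V'$. Removing the pairs divides the rank by $2^{(d-1)/2}$. Since product vectors span the whole space, there are two bras, each a product across the cut, whose compositions with $V'$ are independent functionals $f_1,f_2$ on the logical qubit. Applying either bra cannot increase the rank. The identity on that qubit is $\ket{u_1}f_1+\ket{u_2}f_2$, where $\ket{u_1},\ket{u_2}$ is the dual basis. Replacing $V'$ by a bare qubit on either side thus at most doubles the rank.

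Each split block therefore lowers the rank by a factor of at least $2^{(d-3)/2}\ge1$. Block $m$ is split, and the final rank is $r_m$. Maximizing over $m$ and over the run completes the proof of Eq.~(\ref{eq:main}).

\subsection{Gate-by-gate transversal CNOTs\label{sec:nogo}}

Take three live blocks in a state of the form (\ref{eq:frame}), and any fixed ordering. We show that there are two of them for which a transversal CNOT, applied one physical gate at a time in any order and in either direction, reaches
\begin{equation}
\chimax\ge2^{d-1}\quad\text{(gate-by-gate CNOT)}.
\label{eq:nogo}
\end{equation}

Order the three blocks as in Sec.~\ref{sec:lower} and take the cut that splits the middle one. Let $c$ and $t$ be the outer blocks, and let $A_c$ and $A_t$ be their sets of data positions on the left. Exactly one of these sets contains a line.

After CNOTs on a set $Q$ of positions, the state is an eigenvector of $g^cg^t_Q$ for each $X$ check $g$, and of $h^c_{\overline Q}\,h^t$ for each $Z$ check $h$. Here a subscript denotes restriction and $\overline Q$ is the complement of $Q$. These operators are the images of $g^c$ and $h^ch^t$. Their left parts anticommute exactly when $g$ and $h$ share an odd number of positions in
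\begin{equation}
S_Q=(A_c\setminus Q)\cup(A_t\cap Q).
\end{equation}
Their commutation matrix is therefore that of $W(S_Q)$.

As $Q$ grows, $S_Q$ moves from $A_c$ to $A_t$ by at most one element per gate. By Fact 5 it is splitting at some moment. These operators then supply $(d-1)/2$ Bell pairs, and the checks of the middle block supply $(d-1)/2$ more. This proves Eq.~(\ref{eq:nogo}). For circuits with CNOTs on all three pairs, the exponent in Ref.~\cite{source} is thus the best that reordering qubits and physical CNOTs can give.

\section{Non-Pauli noise\label{sec:noise}}

In addition to the Pauli faults, let an arbitrary single-qubit channel act on each data qubit immediately before each round and each readout. The channels may vary in space and time and have any strength. Amplitude damping and rotations about arbitrary axes are examples.

Along a quantum trajectory, each channel applies one Kraus operator, which cannot increase any rank. The sweep used for Eq.~(\ref{eq:upper}) did not assume that its input was a code state, and it ends in a state of the form (\ref{eq:frame}). Equations~(\ref{eq:main}) and (\ref{eq:upper}) therefore hold unchanged, with the logical bond dimensions evaluated along the noisy trajectory. The bound for random circuits is unaffected. A memory with any number of rounds has
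\begin{equation}
\chimax\le2^{(d+1)/2}\quad\text{(non-Pauli memory, fused)}.
\end{equation}

The sweep can also be run without storing the physical MPS. One noisy round, including its action on the logical state, can then be sampled exactly with
\begin{equation}
O(d^2\,2^d)\ \text{operations},\qquad O(2^d)\ \text{memory}.
\label{eq:time}
\end{equation}
We count arithmetic operations on complex numbers.

\paragraph{Algorithm.}
Let $\rho$ be the reduced logical state of the block, and absorb $F$ into the channels. We maintain a linear map $T_k:\mathbb C^2\to\cL_k\otimes\cR_k$, starting from $T_0=V$. The checks defining $\cL_k$ take their sampled values, and those defining $\cR_k$ take the value $+1$. Step $k$ has three parts:
\begin{enumerate}
\item Apply the inclusion $\cR_{k-1}\subset\mathbb C^2\otimes\cR_k$.
\item Apply a Kraus operator to qubit $k$.
\item Project $\cL_{k-1}\otimes\mathbb C^2$ onto $\cL_k$, for some values of the checks ending at $k$.
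\end{enumerate}
There are $O(1)$ choices of Kraus operator and check values. We draw one with probability proportional to $\operatorname{tr}(T_k\rho T_k^\dagger)$. These are the correct conditional probabilities, because channels on later qubits commute with the checks already measured and preserve the trace.

At the end, $\cL_n$ is a two-dimensional syndrome sector and $\cR_n=\mathbb C$. Hence $T_n=F'VM$ for a Pauli operator $F'$ and a $2\times2$ matrix $M$. We apply $M$ to the logical state, normalize, and add the Pauli faults of the round.

\paragraph{Cost.}
By Eq.~(\ref{eq:spaces}), $T_k$ has at most $2^{d+2}$ entries. An orthogonal basis of $\cL_k$ consists of the vectors $\prod_g(1\pm g)\ket z$. Here $g$ runs over the completed $X$ checks, and $z$ runs over bit strings obeying the completed $Z$ checks, one from each coset of the span of those $X$ checks.

In this basis, the projection in part 3 sends each basis vector to a multiple of a single basis vector. The inclusion in part 1 is the adjoint of such a projection. Both maps can be tabulated by Gaussian elimination in time $\mathrm{poly}(d)\,2^{d/2}$ and applied in time linear in the size of $T_k$. Each of the $d^2$ steps therefore costs $O(2^d)$, which proves Eq.~(\ref{eq:time}).

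The other blocks enter only through $\rho$, so this cost is added to that of the logical simulation. The same sweep also runs on two blocks at once, with maps $\mathbb C^4\to(\cL_k\otimes\cR_k)^{\otimes2}$. It then samples a transversal CNOT with an arbitrary two-qubit channel on each pair, followed by a round on both blocks, in $O(d^24^d)$ operations.

\section{Discussion}

Dense MPS updates cost $O(\chi^3)$ per site, so halving the exponent of $\chi$ lowers the exponential part of that cost from $2^{3d}$ to $2^{3d/2}$. For the gate-by-gate memory at $d=11$, $\chimax^3$ falls by a factor of 4096, and bond dimension 1024 suffices up to $d=19$. These figures follow from the bounds. We have not run simulations, and actual runtimes will depend on the implementation.

Equation~(\ref{eq:time}) halves the exponent of the exact sampler of Ref.~\cite{darmawan}. That method also computes the logical channel conditioned on the syndrome alone, whereas ours returns one Kraus branch of it. This suffices for sampling syndromes and estimating the failure rate of a given decoder. Our noise model excludes coherent errors between the gates of a round, which truncated methods can address~\cite{harper,compiled}.

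The lower bounds concern an MPS of the physical state and do not restrict Clifford-augmented representations~\cite{camps,shao}. Equations~(\ref{eq:memory}), (\ref{eq:main}) and (\ref{eq:nogo}) also assume a fixed ordering. Equation~(\ref{eq:static}) shows that the exponent $d/2$ cannot be improved by reordering during the run, or by truncating at constant fidelity.

\section{Conclusion}

The optimal MPS overhead of the rotated surface code is $2^{d/2}$ up to a constant factor. It is reached by measuring checks one at a time along the chain and applying each logical Clifford gate as an MPO of dimension two. For the gate-by-gate memory the optimum is exactly $2^{(d+1)/2}$. The same scaling holds under arbitrary single-qubit noise between rounds, for which the sweep also gives an exact sampler with cost $O(d^22^d)$ per round.

\appendix

\section{Splitting cuts of minimal rank\label{app:wall}}

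Let $S$ be splitting with $\lambda(S)=(d-1)/2$. We construct the operators $g,h_A,h_B$ used in Sec.~\ref{sec:memory}. The claim is symmetric in the two parts, and by rotation we may assume that all rows are mixed.

Layer 0 contains the checks with odd $a\le d-2$, and layer $d$ those with even $a\ge2$. An intermediate layer $b$ contains $1\le a\le d$ if $b$ is odd, and $0\le a\le d-1$ if $b$ is even. We say that row $y$ \emph{switches} at $a$ if $(a,y)$ and $(a+1,y)$ lie in different parts. The edges of $W=W(S)$ are of two kinds, each present only if both ends are checks:
\begin{itemize}
\item $[a,y-1]$ is joined to $[a,y]$ when row $y$ switches at $a$;
\item $[x-1,b]$ is joined to $[x,b]$ when rows $b$ and $b+1$ differ in column $x$.
\end{itemize}

\paragraph{Two subgraphs of rank two.}
For $d=3$ let $H_1=W$, which has rank two. For $d\ge5$ let $H_1$ be induced by layers $0,1,2$ and $H_2$ by layers $3,4$. Add to $H_i$ the endpoints of the edges $e_m$ of Fact 4 with $m\ne i$. Deleting leaves from the top, and also from the bottom when $i=2$, shows that
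\begin{equation}
d-1=\operatorname{rank}W\ge d-3+\operatorname{rank}H_i .
\end{equation}
Since $H_i$ contains $e_i$, its rank is two. Its adjacency block between $X$ and $Z$ checks then has rank one over $\mathbb F_2$, which means:
\begin{quote}
($*$) Any two non-isolated vertices of $H_i$ of opposite type are joined.
\end{quote}
In a square grid, the edges of such a graph form a star or a four-cycle.

A four-cycle in $H_1$ would surround a qubit $(x,2)$ with $2\le x\le d-1$. Row 2 would be constant except at $x$. Rows 1 and 2 would differ at $x$ and in no other column $\ge2$, and row 1 would not switch at 1. Row 1 would then be unmixed, which is impossible.

So $H_1$ is a star, and row 2 switches exactly once, say at $a$. Name the parts so that row 2 reads $A^aB^{d-a}$. The center of the star is $[a,1]$ or $[a,2]$. If rows 1 and 2 are equal and $a\ge2$, we can take
\begin{equation}
g=[a,1],\quad h_A=[a-1,1],\quad h_B=[a+1,1].
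\label{eq:choice}
\end{equation}

\paragraph{Center $[a,2]$.}
Rows 1 and 2 agree in all columns $\ge2$, and row 1 does not switch at 1. Since row 1 is mixed, $a\ge2$ and the rows are equal. Equation~(\ref{eq:choice}) applies.

\paragraph{Center $[a,1]$.}
Rows 2 and 3 now agree in all columns $\le d-1$. For $d=3$, row 3 also cannot switch at 2, since the edge from $[2,2]$ to $[2,3]$ would miss the center.

Suppose $a=d-1$. For $d=3$ row 3 would be unmixed, so $d\ge5$. Rows 1 and 2 agree in columns $2,\dots,d-2$, and row 1 switches at neither 1 nor $d-2$. It therefore begins with $A^{d-1}$. Being mixed, it equals row 2, and Eq.~(\ref{eq:choice}) applies.

Suppose $a\le d-2$. Take $g=[a,2]$ and $h_A=[a-1,2]$. The choice $h_B=[a+1,2]$ works unless $a=d-2$ and $(d,3)\in A$. In that case row 3 reads $A^{d-2}BA$, so $d\ge5$. We claim that $(d,4)\in B$. Given this, we take $h_B$ to be the product of $[d-1,2]$ and $[d,3]$. Its support consists of $(d-1,2)$, $(d,2)$, $(d-1,3)$ and $(d,4)$, as required.

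To prove the claim, assume $(d,4)\in A$. Going around a bulk face, the part changes an even number of times. Both $[d-2,3]$ and $[d-1,3]$ have a change on their bottom side, so each has another one and is non-isolated in $H_2$. By ($*$) they are joined, which gives $(d-1,4)\in A$.

The only neighbor of $[d-1,3]$ in $H_2$ is then $[d-2,3]$. By ($*$), every edge of $H_2$ contains $[d-2,3]$. So row 4 can switch only at $d-2$, and it agrees with row 3 in column $d-3$. Both $(d-3,4)$ and $(d-1,4)$ thus lie in $A$, and row 4 is unmixed. This contradiction completes the proof.

\end{document}
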